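\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{corollary}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\DeclareMathOperator{\sign}{sign}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\btau}{\bm{\tau}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
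\newcommand{\RR}{\mathbb{R}}

\title{A Counting Proof of the Lower Bounds on One-Bit\\ Compressed Sensing of Approximately Sparse Signals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the lower bounds of Chen, Mazumdar and Yuan for recovering approximately $k$-sparse signals from $m$ one-bit measurements, with or without dithering. The original proof constructs two signals with identical measurements. We replace the construction by a count: most of a small Euclidean ball produces few sign patterns, and a decoder can be accurate on only an exponentially small fraction of the ball per pattern. Taking the expectation of one inequality then gives both theorems, with the original constants and a smaller failure probability. Independence is needed only among the entries of the dither or, in the undithered model, of one column of the matrix. Two short variants answer questions left open by those authors. One removes the factor $\sqrt{\log m}$ and gives the lower bound $\Omega((k/m)^{1/3})$. The other treats deterministic matrices in the dithered model.
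\end{abstract}

\section{Introduction}\label{sec:intro}
One-bit compressed sensing (1bCS) \cite{BB} is the problem of estimating a structured unit vector $\bx\in\mathbb{S}^{n-1}$ given a matrix $\bA\in\RR^{m\times n}$ and the bits
\begin{align}\label{1bcs}
\by=\sign(\bA\bx).
\end{align}
The sign acts entrywise, with $\sign(0)=1$. For exactly $k$-sparse signals, every decoder has worst-case Euclidean error $\Omega(k/m)$ \cite{JLBB,ABK}, and error $\widetilde{O}(k/m)$ is efficiently attainable when $\bA$ is Gaussian \cite{MM}. Here $O(\cdot)$ and $\Omega(\cdot)$ suppress universal constants, and a tilde also suppresses logarithmic factors.

Approximate sparsity is usually modeled by the sets
\begin{align*}
\calK_{1,k}:=\sqrt{k}\,\mathbb{B}_1^n\cap\mathbb{B}_2^n,\qquad
\calK_{1,k}^*:=\sqrt{k}\,\mathbb{B}_1^n\cap\mathbb{S}^{n-1},
\end{align*}
where $\mathbb{B}_q^n$ is the unit $\ell_q$ ball of $\RR^n$ \cite{PV13}. Over $\calK_{1,k}^*$, the known guarantees give the slower rate $\widetilde{O}((k/m)^{1/3})$ \cite{OR,CKLG,CY}. The same exponent arises in dithered one-bit compressed sensing (D1bCS), where $\bx\in\calK_{1,k}$ and
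\begin{align}\label{d1bcs}
\by=\sign(\bA\bx+\btau)
\end{align}
for a known random vector $\btau$. With sub-Gaussian $\bA$ and $\btau\sim{\rm Unif}[-\lambda,\lambda]^m$ for suitable $\lambda$, the rate is $\widetilde{O}((\lambda k/m)^{1/3})$ \cite{DM,JMPS,CY}.

The closest earlier work is that of Chen, Mazumdar and Yuan \cite{CMY}, whose Theorems 1 and 2 show that the exponent $1/3$ is optimal in both models. We know of no other proof of these theorems. Their argument places a ball $r\mathbb{B}_2^s$, with $s$ of order $k/r^2$, inside the signal set and singles out the set $\calI$ of measurements with small dither. A Chernoff bound gives $|\calI|\le s/2$, so some vector of length $r$ is orthogonal to all rows in $\calI$. That vector is conditionally independent of the other rows, and so with high probability it has the same measurements as $\bm{0}$. A lifting lemma transfers the result to (\ref{1bcs}). Among related results, the lower bounds of \cite{DMS,DS} concern the distortion of hyperplane tessellations rather than recovery. The recent bound of Ma, Wu and Liu \cite{MWL} applies Fano's inequality to noisy 1bCS, with an information estimate that does not shrink with the radius of the signal set.

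This paper shows that no signal needs to be constructed. A decoder with error at most $r/2$ can serve only a $2^{-s}$ fraction of $r\mathbb{B}_2^s$ with each sign pattern. On most of the ball only the bits in $\calI$ vary, which leaves $2^{|\calI|}$ patterns. The existence of such a decoder therefore has probability at most
\begin{align}\label{idea}
\frac{2}{m}+2^{-s}\,\EE\,2^{|\calI|},
\end{align}
and $\EE\,2^{|\calI|}$ is an explicit product. The kernel vector, the conditional independence argument, the binomial tail estimate and the distance computation for the lifting map all drop out. Most of the independence assumptions of \cite{CMY} drop out with them.

Several ingredients are borrowed. The small ball, the set $\calI$ with its threshold, and the use of the last column of $\bA$ as a dither are taken from \cite{CMY}; lifting was used earlier in \cite{PV14,DS}. Comparing a number of sign patterns with a covering or volume estimate is the classical route to the bound $\Omega(k/m)$ \cite{JLBB,ABK}. The observation that the patterns on a small ball are small perturbations of one pattern was used for upper bounds in \cite{DM}. Our contribution is to apply the count to all but a small part of the volume of the ball, where it becomes immediate.

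Section \ref{sec:main} states the theorems, and Section \ref{sec:proof} proves them without using any of the cited results. Section \ref{sec:ext} contains the two variants, which the main proof does not need, and Section \ref{sec:conc} concludes.

\section{Main Results}\label{sec:main}
We take $m\ge2$, write $[m]=\{1,\dots,m\}$, and use natural logarithms. A \emph{decoder} is any $\RR^n$-valued function $\hat{\bx}$ of $(\bA,\btau,\by)$ in model (\ref{d1bcs}), or of $(\bA,\by)$ in model (\ref{1bcs}). Let $L,\rho>0$. A random vector $\bz$ is \emph{$L$-sub-Gaussian} if
\begin{align}\label{subg}
\PP\big(|\bz^\top\bv|\ge t\big)\le2\exp\Big(-\frac{t^2}{2L^2}\Big)\qquad\text{for all unit vectors $\bv$ and all }t>0.
\end{align}
We call a random vector $\bxi\in\RR^m$ a \emph{$\rho$-dither} if its entries are independent and
\begin{align}\label{smallball}
\PP\big(|\xi_i|\le t\big)\le2\rho t\qquad\text{for all $i\in[m]$ and all }t>0.
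\end{align}

\subsection{Dithered One-Bit Compressed Sensing}
\begin{assumption}\label{as1}
Each row of $\bA$ is $L$-sub-Gaussian.
\end{assumption}
\begin{assumption}\label{as2}
The vector $\btau$ is a $\rho$-dither.
\end{assumption}

The rows may depend on one another and on $\btau$.

\begin{theorem}[Dithered model]\label{thm1}
Under Assumptions \ref{as1}--\ref{as2}, let $k\ge1$ and $\sqrt{k/n}\le r\le1$ satisfy
\begin{align}\label{con1}
\frac{k}{m\sqrt{\log m}}\ge32\rho r^3L.
\end{align}
Then, outside an event of probability at most $\frac2m+\exp(-\frac k6)$, all decoders for (\ref{d1bcs}) obey
\begin{align}\label{concl1}
\sup_{\bx\in\calK_{1,k}}\|\hat{\bx}-\bx\|_2\ge\frac r2.
\end{align}
\end{theorem}

For a uniform dither, the largest admissible $r$ gives the following bound.

\begin{corollary}\label{cor1}
Under Assumption \ref{as1}, let $\btau\sim{\rm Unif}[-\lambda,\lambda]^m$, $k\ge1$, and $\lambda k\le16Lm\sqrt{\log m}\le\lambda\sqrt{n^3/k}$. With the probability given in Theorem \ref{thm1}, all decoders obey
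\begin{align*}
\sup_{\bx\in\calK_{1,k}}\|\hat{\bx}-\bx\|_2\ge\frac14\bigg(\frac{\lambda k}{2Lm\sqrt{\log m}}\bigg)^{1/3}.
\end{align*}
\end{corollary}

\begin{rem}
Theorem \ref{thm1} contains \cite[Theorem 1]{CMY}. That result has the same condition (\ref{con1}) and conclusion (\ref{concl1}), with failure probability $\frac2m+\exp(-\frac k{24})$. It also requires $k\ge2$, $r^2\ge k/\min\{m,n\}$, independent rows, and independence of $\bA$ and $\btau$.
\end{rem}

\subsection{One-Bit Compressed Sensing}
Split the $i$th row of $\bA$ into its last entry $a_{in}$ and the remaining part $\ba_{i,\setminus n}\in\RR^{n-1}$.

\begin{assumption}\label{as3}
Each $\ba_{i,\setminus n}$ is $L$-sub-Gaussian, and the last column of $\bA$ is a $\rho$-dither.
\end{assumption}

\begin{theorem}[Canonical model]\label{thm2}
Under Assumption \ref{as3}, let $k\ge4$ and $\sqrt{k/n}\le r\le1$ satisfy
\begin{align}\label{con2}
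\frac{k}{m\sqrt{\log m}}\ge64\rho r^3L.
\end{align}
Then, outside an event of probability at most $\frac2m+\exp(-\frac k{12})$, all decoders for (\ref{1bcs}) obey
\begin{align}\label{concl2}
\sup_{\bx\in\calK_{1,k}^*}\|\hat{\bx}-\bx\|_2\ge\frac r{2\sqrt2}.
\end{align}
\end{theorem}

\begin{corollary}\label{cor2}
Let $\bA$ have i.i.d.\ $N(0,1)$ entries, $k\ge4$, and $k\le\frac{64}{\sqrt{2\pi}}\,m\sqrt{\log m}\le\sqrt{n^3/k}$. With the probability given in Theorem \ref{thm2}, all decoders obey
\begin{align*}
\sup_{\bx\in\calK_{1,k}^*}\|\hat{\bx}-\bx\|_2\ge\frac18\Big(\frac\pi4\Big)^{1/6}\bigg(\frac{k}{m\sqrt{\log m}}\bigg)^{1/3}.
\end{align*}
\end{corollary}

\begin{rem}
Theorem \ref{thm2} contains \cite[Theorem 2]{CMY}. That result has the same condition (\ref{con2}) and conclusion (\ref{concl2}), with failure probability $\frac2m+\exp(-\frac k{48})$. It also requires $k\ge8$, $r^2\ge k/(\min\{m,n\}-1)$, independent rows, and the bound (\ref{subg}) for $\ba_{i,\setminus n}$ conditionally on $a_{in}$. Averaging over $a_{in}$ turns the conditional bound into the one in Assumption \ref{as3}.
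\end{rem}

\section{Proofs}\label{sec:proof}
Both theorems follow from one lemma. Fix an integer $s\ge1$ and a radius $r>0$. Let $\mu$ be the uniform probability measure on $\calB:=r\mathbb{B}_2^s$, and fix a continuous function $h:\calB\to[1,\infty)$. Given $\bZ\in\RR^{m\times s}$ with rows $\bz_i^\top$ and $\bxi\in\RR^m$, the \emph{cells} are the level sets of
\begin{align}\label{pattern}
\by(\bu):=\sign\big(\bZ\bu+h(\bu)\bxi\big),\qquad\bu\in\calB.
\end{align}
The dithered model corresponds to $h\equiv1$. Let $\calE$ be the event that every cell has $\mu$-measure at most $2^{-s}$; it is measurable by Fubini's theorem. A ball of radius $r/2$ in $\RR^s$ has $2^{-s}$ times the volume of $\calB$. Hence,
\begin{align}\label{bigcell}
\text{if $\calE$ fails, some cell $\calC$ is contained in no ball of radius $r/2$.}
\end{align}

\begin{lem}[Counting lemma]\label{lem:count}
Suppose that each row of $\bZ$ is $L$-sub-Gaussian, that $\bxi$ is a $\rho$-dither, and that
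\begin{align}\label{countcon}
s\ge16\rho rLm\sqrt{\log m}.
\end{align}
Then $\PP(\calE)\le\frac2m+\exp(-\frac s3)$.
\end{lem}

\begin{proof}
Put $t=2rL\sqrt{\log m}$ and
\begin{align*}
\calI=\{i\in[m]:|\xi_i|\le t\},\qquad\calG=\{\bu\in\calB:\|\bZ\bu\|_\infty\le t\}.
\end{align*}
For $\bu\in\calG$ and $i\notin\calI$ we have $y_i(\bu)=\sign(\xi_i)$, because $h\ge1$. So $\calG$ meets at most $2^{|\calI|}$ cells, and on $\calE$ its measure is at most $2^{|\calI|-s}$. Therefore
\begin{align}\label{key}
\mathbf{1}_{\calE}\le\mu(\calB\setminus\calG)+2^{|\calI|-s}.
\end{align}
Now take expectations. A union bound over the rows and (\ref{subg}) give
\begin{align*}
\EE\,\mu(\calB\setminus\calG)=\int_{\calB}\PP\big(\|\bZ\bu\|_\infty>t\big)\,d\mu(\bu)\le2m\exp\Big(-\frac{t^2}{2r^2L^2}\Big)=\frac2m.
\end{align*}
Independence of the $\xi_i$, together with (\ref{smallball}) and (\ref{countcon}), gives
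\begin{align*}
\EE\,2^{|\calI|}=\prod_{i=1}^m\big(1+\PP(|\xi_i|\le t)\big)\le e^{2\rho tm}\le e^{s/4}.
\end{align*}
The claim follows since $2^{-s}e^{s/4}\le e^{-s/3}$.
\end{proof}

\subsection{Technical Overview}
It remains to map $\calB$ into the signal set so that the measurements are given by (\ref{pattern}). A decoder is then constant on each cell and must be inaccurate on the cell in (\ref{bigcell}). As in \cite{CMY}, the $\ell_1$ constraint permits $s$ of order $k/r^2$. Condition (\ref{countcon}) asks for $s$ of order at least $rm\sqrt{\log m}$ when $\rho L$ is constant, and comparing the two produces the exponent $1/3$.

In the dithered model the map pads $\bu$ with zeros. In the canonical model we rescale $\bu$ by a constant and choose the last coordinate to reach the sphere. The inverse of this map is a multiple of a coordinate projection, so there is no distortion to compute.

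Unlike \cite[Lemma 1]{CMY}, Lemma \ref{lem:count} does not assert that the large cell is the one containing $\bm0$. Neither theorem needs that information.

\subsection{Proofs of Theorem \ref{thm1}, Corollary \ref{cor1}}
Below, $\hat{\bx}_{[s]}$ denotes the first $s$ coordinates of $\hat{\bx}$.

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $s=\lfloor k/r^2\rfloor\in[n]$. Then $s\ge k/(2r^2)\ge k/2$, and (\ref{con1}) implies (\ref{countcon}). For $\bu\in\calB$, the signal $\bx=(\bu,\bm0)$ lies in $\calK_{1,k}$, since $\|\bu\|_2\le1$ and $\|\bu\|_1\le r\sqrt s\le\sqrt k$. Its measurements are (\ref{pattern}), with $\bZ$ the first $s$ columns of $\bA$, $\bxi=\btau$ and $h\equiv1$. Lemma \ref{lem:count} gives $\PP(\calE)\le\frac2m+e^{-k/6}$.

If $\calE$ fails, a decoder returns a single vector $\hat{\bx}$ on the cell $\calC$ of (\ref{bigcell}), and some $\bu\in\calC$ satisfies
\[
\|\hat{\bx}-(\bu,\bm0)\|_2\ge\|\hat{\bx}_{[s]}-\bu\|_2>\frac r2.\qedhere
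\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Use Theorem \ref{thm1} with $\rho=\frac1{2\lambda}$ and $r^3=\frac{\lambda k}{16Lm\sqrt{\log m}}$. The two inequalities assumed on $m$ say that $\sqrt{k/n}\le r\le1$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm2}, Corollary \ref{cor2}}
\begin{proof}[Proof of Theorem \ref{thm2}]
Let $s=\lfloor k/(2r^2)\rfloor$, so that $2\le s\le n/2$. Then $s\ge k/(4r^2)\ge k/4$, and (\ref{con2}) implies (\ref{countcon}). For $\bu\in\calB$ put
\begin{align*}
h(\bu)=\sqrt{2-\|\bu\|_2^2}\ge1,\qquad\Psi(\bu)=\frac1{\sqrt2}\big(\bu,\bm0,h(\bu)\big)\in\mathbb{S}^{n-1}.
\end{align*}
The signal $\Psi(\bu)$ lies in $\calK_{1,k}^*$, since $\|\Psi(\bu)\|_1\le r\sqrt{s/2}+1\le\sqrt k/2+1\le\sqrt k$. Its measurements are (\ref{pattern}), with $\bZ$ the first $s$ columns of $\bA$ and $\bxi$ the last column. Lemma \ref{lem:count} gives $\PP(\calE)\le\frac2m+e^{-k/12}$.

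If $\calE$ fails, a decoder returns a single vector $\hat{\bx}$ on $\Psi(\calC)$, where $\calC$ is the cell of (\ref{bigcell}), and some $\bu\in\calC$ satisfies
\[
\|\hat{\bx}-\Psi(\bu)\|_2\ge\frac1{\sqrt2}\big\|\sqrt2\,\hat{\bx}_{[s]}-\bu\big\|_2>\frac r{2\sqrt2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Use Theorem \ref{thm2} with $L=1$, $\rho=\frac1{\sqrt{2\pi}}$ and $r^3=\frac{\sqrt{2\pi}\,k}{64m\sqrt{\log m}}$. Again the assumed inequalities say that $\sqrt{k/n}\le r\le1$.
\end{proof}

\section{Extensions}\label{sec:ext}
The proof of the main results is complete. Each of the following variants keeps its reduction to the event $\calE$ and changes the estimate of $\PP(\calE)$.

\subsection{Removing the Logarithmic Factor}
It is conjectured in \cite[Section 5]{CMY} that the factor $\sqrt{\log m}$ is unnecessary. We confirm this under the independence assumptions of that paper.

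\begin{theorem}\label{thm3}
Let $\sqrt{k/n}\le r\le1$.
\begin{enumerate}
\item[(a)] In addition to Assumptions \ref{as1}--\ref{as2}, let $\btau$ and the rows of $\bA$ be mutually independent. If $k\ge2$ and $k/m\ge32\rho r^3L$, then with probability at least $1-\exp(-\frac k{14})$ all decoders obey (\ref{concl1}).
\item[(b)] In addition to Assumption \ref{as3}, let the rows of $\bA$ be independent, and let each $\ba_{i,\setminus n}$ be $L$-sub-Gaussian conditionally on $a_{in}$. If $k\ge4$ and $k/m\ge64\rho r^3L$, then with probability at least $1-\exp(-\frac k{28})$ all decoders obey (\ref{concl2}).
\end{enumerate}
\end{theorem}

The proof replaces the number of cells by the sum of the square roots of their measures, which requires no threshold. This is in the spirit of the volume and divergence bounds on Bayes risk in \cite{DW,CGZ}.

\begin{proof}
Choose $s,\bZ,\bxi,h$ as in the proof of Theorem \ref{thm1} for (a), and as in the proof of Theorem \ref{thm2} for (b). It suffices to bound $\PP(\calE)$. In both cases the rows of $\bZ$ are independent and $L$-sub-Gaussian conditionally on $\bxi$.

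For $\calJ\subset[m]$, let $\calC_{\calJ}$ be the possibly empty cell on which $\by(\bu)$ differs from $\sign(\bxi)$ exactly in the positions $\calJ$. The measures of these cells sum to one, so
\begin{align}\label{key2}
\mathbf{1}_{\calE}\le2^{-s/2}\sum_{\calJ\subset[m]}\sqrt{\mu(\calC_{\calJ})}.
\end{align}
If $\bu\in\calC_{\calJ}$, then $|\bz_i^\top\bu|\ge|\xi_i|$ for every $i\in\calJ$. By Fubini's theorem and the conditional form of (\ref{subg}),
\begin{align*}
\EE\big[\mu(\calC_{\calJ})\,\big|\,\bxi\big]\le\prod_{i\in\calJ}q_i^2,\qquad q_i:=\sqrt2\exp\Big(-\frac{\xi_i^2}{4r^2L^2}\Big).
\end{align*}
The $q_i$ are independent, and (\ref{smallball}) with $\int_0^1\sqrt{\log(1/v)}\,dv=\sqrt\pi/2$ gives
\begin{align*}
\EE\,q_i=\sqrt2\int_0^1\PP\Big(|\xi_i|<2rL\sqrt{\log(1/v)}\Big)\,dv\le2\sqrt{2\pi}\,\rho rL.
\end{align*}
Taking expectations in (\ref{key2}) and using the conditional Jensen inequality, we obtain
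\begin{align*}
\PP(\calE)\le2^{-s/2}\,\EE\sum_{\calJ\subset[m]}\prod_{i\in\calJ}q_i=2^{-s/2}\prod_{i=1}^m(1+\EE\,q_i)\le2^{-s/2}\exp\big(2\sqrt{2\pi}\,\rho rLm\big).
\end{align*}
Write $\kappa=k/r^2$ in (a) and $\kappa=k/(2r^2)$ in (b). Then $\kappa\ge2$, so $s=\lfloor\kappa\rfloor\ge2\kappa/3$, and the hypotheses give $\rho rLm\le\kappa/32$. Since $\frac{\log2}3-\frac{\sqrt{2\pi}}{16}>0.074>\frac1{14}$, we conclude that $\PP(\calE)\le e^{-\kappa/14}$. Both claims follow from $r\le1$.
\end{proof}

\noindent\textbf{Takeaway.} {\it For Gaussian $\bA$, and an independent uniform dither in (\ref{d1bcs}), Corollaries \ref{cor1} and \ref{cor2} hold with every $\sqrt{\log m}$ deleted, for the values of $k$ and with the probabilities in Theorem \ref{thm3}. The resulting lower bounds are $\Omega((\lambda k/m)^{1/3})$ and $\Omega((k/m)^{1/3})$.}

\subsection{Deterministic Designs}
It is left open in \cite[Section 4.2]{CMY} whether the dithered lower bound holds for fixed matrices whose rows have norm of order $\sqrt n$. Inequality (\ref{key}) needs only that $\calG$ has large volume, and this does not require $\bA$ to be random.

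\begin{theorem}\label{thm4}
Theorem \ref{thm1} and Corollary \ref{cor1} remain true if Assumption \ref{as1} is replaced by the assumption that $\bA$ is deterministic with Frobenius norm $\|\bA\|_{\rm F}\le L\sqrt{mn}$.
\end{theorem}

\begin{proof}
Permute the coordinates so that the column norms of $\bA$ are nondecreasing, and choose $s,\bZ,\bxi,h$ as in the proof of Theorem \ref{thm1}. Then $\|\bZ\|_{\rm F}^2\le L^2ms$, and Cauchy--Schwarz gives $\sum_i\|\bz_i\|_2\le Lm\sqrt s$. Put $\alpha=2\sqrt{(\log m)/s}$ and $t_i=\alpha r\|\bz_i\|_2$, and redefine
\begin{align*}
\calI=\{i\in[m]:|\xi_i|\le t_i\},\qquad\calG=\{\bu\in\calB:|\bz_i^\top\bu|\le t_i\text{ for all }i\in[m]\}.
\end{align*}
Inequality (\ref{key}) holds for the same reason as before.

We bound its first term by the usual estimate for a cap (cf.\ \cite{Ball}). For a unit vector $\bv$, the cap $\{\bu\in\calB:\bv^\top\bu>\alpha r\}$ is empty if $\alpha\ge1$. Otherwise its points satisfy $\|\bu-\alpha r\bv\|_2^2\le r^2(1-\alpha^2)$, so its measure is at most $(1-\alpha^2)^{s/2}\le m^{-2}$. The set $\calB\setminus\calG$ is a union of at most $2m$ such caps, whence $\mu(\calB\setminus\calG)\le2/m$.

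For the second term, (\ref{smallball}), which extends to $t=0$, and (\ref{countcon}) give
\begin{align*}
\EE\,2^{|\calI|}\le\exp\Big(2\rho\sum_{i=1}^mt_i\Big)\le\exp\big(4\rho rLm\sqrt{\log m}\big)\le e^{s/4}.
\end{align*}
Thus $\PP(\calE)\le\frac2m+e^{-s/3}$, and the rest of the proof of Theorem \ref{thm1} applies.
\end{proof}

\section{Conclusion}\label{sec:conc}
The two lower bounds of \cite{CMY} follow from the expectation of the single inequality (\ref{key}). Small changes to that inequality remove the logarithmic factor and, in the dithered model, the randomness of the matrix. We have not treated arbitrary matrices in the canonical model, where our argument still needs one column to act as a dither. We also have not determined the exact logarithmic factors in the optimal error.

\begin{thebibliography}{99}
\bibitem{ABK} J.~Acharya, A.~Bhattacharyya and P.~Kamath. Improved bounds for universal one-bit compressive sensing. In \emph{IEEE International Symposium on Information Theory}, 2017.

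\bibitem{Ball} K.~Ball. An elementary introduction to modern convex geometry. In \emph{Flavors of Geometry}, Cambridge University Press, 1997.

\bibitem{BB} P.~Boufounos and R.~Baraniuk. 1-bit compressive sensing. In \emph{Conference on Information Sciences and Systems}, 2008.

\bibitem{CMY} J.~Chen, A.~Mazumdar and M.~Yuan. Near-optimal lower bounds on one-bit compressed sensing of approximately sparse signals. arXiv:2607.06750, 2026.

\bibitem{CY} J.~Chen and M.~Yuan. Optimal quantized compressed sensing via projected gradient descent. arXiv preprint, 2024.

\bibitem{CGZ} X.~Chen, A.~Guntuboyina and Y.~Zhang. On Bayes risk lower bounds. arXiv:1410.0503, 2014.

\bibitem{CKLG} G.~Chinot, F.~Kuchelmeister, M.~L\"offler and S.~van de Geer. AdaBoost and robust one-bit compressed sensing. \emph{Mathematical Statistics and Learning}, 5, 2022.

\bibitem{DM} S.~Dirksen and S.~Mendelson. Non-Gaussian hyperplane tessellations and robust one-bit compressed sensing. \emph{Journal of the European Mathematical Society}, 23, 2021.

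\bibitem{DMS} S.~Dirksen, S.~Mendelson and A.~Stollenwerk. Sharp estimates on random hyperplane tessellations. arXiv:2201.05204, 2022.

\bibitem{DS} S.~Dirksen and N.~Q.~D.~Strachan. A resolution of the Gaussian hyperplane tessellation conjecture on the sphere. arXiv:2508.05194, 2025.

\bibitem{DW} J.~Duchi and M.~Wainwright. Distance-based and continuum Fano inequalities with applications to statistical estimation. arXiv:1311.2669, 2013.

\bibitem{JLBB} L.~Jacques, J.~Laska, P.~Boufounos and R.~Baraniuk. Robust 1-bit compressive sensing via binary stable embeddings of sparse vectors. \emph{IEEE Transactions on Information Theory}, 59, 2013.

\bibitem{JMPS} H.~C.~Jung, J.~Maly, L.~Palzer and A.~Stollenwerk. Quantized compressed sensing by rectified linear units. \emph{IEEE Transactions on Information Theory}, 67, 2021.

\bibitem{MWL} J.~Ma, Y.~Wu and Z.~Liu. Recovery guarantees for posterior sampling of one-bit compressed sensing. arXiv:2610.11834, 2026.

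\bibitem{MM} N.~Matsumoto and A.~Mazumdar. Binary iterative hard thresholding converges with optimal number of measurements for 1-bit compressed sensing. \emph{Journal of the ACM}, 71, 2024.

\bibitem{OR} S.~Oymak and B.~Recht. Near-optimal bounds for binary embeddings of arbitrary sets. arXiv preprint, 2015.

\bibitem{PV13} Y.~Plan and R.~Vershynin. One-bit compressed sensing by linear programming. \emph{Communications on Pure and Applied Mathematics}, 66, 2013.

\bibitem{PV14} Y.~Plan and R.~Vershynin. Dimension reduction by random hyperplane tessellations. \emph{Discrete \& Computational Geometry}, 51, 2014.
\end{thebibliography}
\end{document}
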